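\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cut}{\delta_{\square}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Metastable Mixing via the FKG Inequality: A Short Proof\\
for Low Temperature Exponential Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bresler, Nagaraj and Nichani proved that the Glauber dynamics for a
ferromagnetic exponential random graph model, started from a suitable
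$G(n,p)$, comes within total variation distance $\delta$ of a non-critical
phase in $O(n^2\log(n^2/\delta))$ steps, for every $\delta\ge e^{-cn}$. We give
a short proof of their theorem in full, including the case of coexisting
phases. The main step is the square-root trick of percolation theory, which
turns a large deviation bound $e^{-cn^2}$ for the whole graph into a bound
$e^{-cn}$ for the update probability of a single edge. It replaces both the
cavity method and Stein's method. The rest of the proof is a monotone coupling
with two Erd\H{o}s--R\'enyi graphs.
\end{abstract}

\section{Introduction}

Fix finite simple graphs $G_i=(V_i,E_i)$, $0\le i\le K$, each with at least one
edge, where $G_0$ is a single edge. For
$\beta\in\mathbb{R}\times[0,\infty)^K$, the exponential random graph model
(ERGM) gives a simple graph $x$ on $[n]$, with adjacency matrix $(x_{uv})$, the
probability
\begin{equation}\label{eq:model}
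\mu(x)=\frac{e^{H(x)}}{Z},\qquad
H(x)=\sum_{i=0}^K\beta_i\,n^{2-|V_i|}\sum_{\theta:V_i\to[n]}\
\prod_{ab\in E_i}x_{\theta(a)\theta(b)} .
\end{equation}
Thus $H/n^2$ is a linear combination of homomorphism densities. The standard
sampler for $\mu$ is the Glauber dynamics, which repeatedly resamples a uniformly
chosen pair of vertices given all the others. Its behavior depends on the
function
\[
L_\beta(q)=\sum_{i=0}^K\beta_iq^{|E_i|}-I(q),\qquad
I(q)=\tfrac12q\log q+\tfrac12(1-q)\log(1-q),\qquad q\in[0,1].
\]
Bhamidi, Bresler and Sly \cite{BBS} showed that, away from critical parameters,
the worst-case mixing time is $O(n^2\log n)$ if $L_\beta$ has one local maximum
and $e^{\Omega(n)}$ if it has several. The second case is called low
temperature. At every temperature, Chatterjee and Diaconis described $\mu$ in
terms of the set $M_\beta$ of global maximizers of $L_\beta$ and the cut distance
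$\cut$, which is recalled in Section~\ref{sec:cut}.

\begin{theorem}[{\cite[Theorems 3.2 and 4.1]{CD}}]\label{thm:CD}
As $n\to\infty$, $n^{-2}\log Z\to\max_{[0,1]}L_\beta$. Moreover, for every
$\gamma>0$ there are $C,c>0$ such that
\[
\mu\big(x:\ \cut(x,q)\ge\gamma\text{ for all }q\in M_\beta\big)\le Ce^{-cn^2}.
\]
\end{theorem}

Bresler, Nagaraj and Nichani \cite{BNN} discovered that slow mixing can be
avoided by starting from $G(n,p)$ with $p\in M_\beta$. They measure convergence as
follows.

\begin{definition}[\cite{BNN}]
A Markov kernel $P$ with stationary law $\pi$ is
$(\pi_0,\pi,\tau,\delta)$-\emph{mixing} if $\tv(\pi_0P^t,\pi)\le\delta$ for all
$t\ge\tau$.
\end{definition}

If $M_\beta=\{p\}$ and $L_\beta''(p)\ne0$, their theorem says that the Glauber
dynamics is $(G(n,p),\mu,\tau,\delta)$-mixing with $\tau=Cn^2\log(n^2/\delta)$, for
all $\delta\ge e^{-cn}$. If there are several maximizers, it says the same of
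$\mu$ conditioned on a cut ball around any non-degenerate one. The purpose of this
paper is to give a short proof of this result, which is stated in full as
Theorem~\ref{thm:main}. Like the original proof, ours starts from
Theorem~\ref{thm:CD}. Beyond that it uses three textbook facts: the counting
lemma, the bounded differences inequality and the FKG inequality.

\subsection{Overview and Proof Sketch}

The difficulty is to show that in equilibrium \emph{every} pair $e$ has update
probability $\phi_e$ close to $p$, outside an event of probability $e^{-cn}$. The
cut distance does not control $\phi_e$. Rewiring an endpoint of $e$ moves a graph
by only $O(1/n)$ in cut distance, yet it can change $\phi_e$ by a constant.

\paragraph{The Square-Root Trick}
Take $k=\Theta(n)$ disjoint pairs $e_1,\dots,e_k$, and let $A_j$ be the event that
$\phi_{e_j}$ is too large. These events are increasing and equally likely, so the
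FKG inequality gives
\[
\mu(A_1)^k\le\mu(A_1\cap\dots\cap A_k).
\]
Under $G(n,p)$ the intersection has probability $e^{-\Omega(n^2)}$, by bounded
differences. If $p$ is the only maximizer, a bound this strong passes from
$G(n,p)$ to $\mu$. Taking $k$th roots gives $\mu(A_1)\le e^{-\Omega(n)}$. If there
are several maximizers, we first freeze all pairs that avoid
$e_1\cup\dots\cup e_k$. This selects the phase and preserves both the FKG
inequality and the symmetry.

\paragraph{A Trap Between Two Erd\H{o}s--R\'enyi Graphs}
Run the stationary Glauber chains $Y^\pm$ of $G(n,p\pm\eps)$ alongside the ERGM
dynamics. Since $p$ is a stable fixed point, the ERGM update probabilities are
at most $p+\eps$ at $Y^+$ and at least $p-\eps$ at $Y^-$. By monotonicity, a chain
that lies between $Y^-$ and $Y^+$ stays there, and two such chains contract. The
chain started from $G(n,p)$ is in this trap from the outset. By the previous
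paragraph, the stationary chain is in it once every pair has been updated.

\subsection{Discussion}

In \cite{BNN} the update probabilities are controlled in three stages. A cavity
decomposition of $H$ controls all degrees, Stein's method then controls all common
neighborhoods, and a rooted counting lemma expresses $\phi_e$ through these
quantities. The dynamics is then handled with the drift and contraction
estimates of \cite[Lemmas 17 and 18]{BBS}. None of these results is used here.
Degrees and common neighborhoods never appear, and we apply a concentration
inequality only to product measures.

The argument gives slightly more than was stated in \cite{BNN}. The radius of the
cut ball may be any number smaller than the least gap between maximizers, and the
equilibrium estimate, Theorem~\ref{thm:key}, also holds at degenerate maximizers.
We do not revisit the separate construction in \cite[Theorem 3.3]{BNN} of
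metastable states of mass $e^{-\Theta(n)}$ inside a phase.

\subsection{Related Work}

Several of our ingredients are borrowed. The monotone coupling for the ERGM, and
its contraction near a stable fixed point, come from \cite{BBS} and rest on path
coupling \cite{BD}. Comparison with $G(n,p\pm\eps)$, including the idea of
resampling every pair of a stationary sample, appears in
\cite[Lemmas 4.9 and 4.10]{BNN}. There the order along a trajectory is maintained
by means of \cite[Lemma 17]{BBS}, whereas we observe that it maintains itself.
Freezing the graph outside a set of vertices is also the first step of the cavity
method in \cite{BNN}. The square-root trick is standard in percolation; see
\cite{CoxD} and \cite[Chapter 11]{Grimmett}. We are not aware of an earlier use of
it to get single-edge estimates from graphon large deviations.

The FKG inequality was applied to the high temperature ERGM by Ganguly and Nam
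\cite{GN}. Winstein \cite{W1,W2} builds on \cite{BNN} to prove concentration
inequalities and Wasserstein bounds at low temperature. Mukherjee and Winstein
\cite{MW} derive an approximate FKG inequality within a phase from metastable
mixing. We argue in the opposite direction and need only the classical
inequality. Miao and Zhao \cite{MZ} obtain local estimates at a unique degenerate
maximizer by analyzing the conditional law of a row of the adjacency matrix. For
mixing within a phase of the Ising model, see \cite{LLP,GS}.

\section{Background and Notation}

\subsection{Notation}

Let $N=\binom n2$, and identify graphs on $[n]$ with points of
$\Omega=\{0,1\}^N$, whose coordinates are indexed by pairs $e=\{u,v\}$. We write
$\preceq$ for the coordinatewise order, $[y,y']=\{x:y\preceq x\preceq y'\}$ for an
interval, and $d_H$ for Hamming distance. The graphs $x^{+e}$ and $x^{-e}$ are $x$
with coordinate $e$ set to $1$ and to $0$, and
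$\partial_eg(x)=g(x^{+e})-g(x^{-e})$. The law of $G(n,q)$ is denoted by $\nu_q$.

Constants, including those in $O(\cdot)$ and $\Omega(\cdot)$, may depend on the
model and on the fixed parameters of the statement at hand. They never depend on
$n$, $k$, $T$ or $\delta$. We always assume that $n$ is large in terms of the fixed
parameters.

\subsection{Two Classical Inequalities}

The \emph{bounded differences inequality} \cite{McD} says that if
$|\partial_fg|\le b_f$ on $\Omega$ for every pair $f$, then
$\nu_q(|g-\E_{\nu_q}g|\ge r)\le2\exp(-2r^2/\sum_fb_f^2)$ for all $r>0$.

The \emph{FKG inequality} \cite{FKG} concerns a positive probability measure
$\lambda$ on a finite cube $\{0,1\}^d$ that satisfies the lattice condition
$\lambda(x\vee y)\lambda(x\wedge y)\ge\lambda(x)\lambda(y)$. It gives
$\lambda(\bigcap_jA_j)\ge\prod_j\lambda(A_j)$ whenever the events $A_j$ are all
increasing or all decreasing.

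\subsection{The Cut Distance}\label{sec:cut}

We only need the cut distance from a graph to a constant graphon $q\in[0,1]$,
which is
\begin{equation}\label{eq:cut}
\cut(x,q)=\frac1{n^2}\max_{R,R'\subseteq[n]}
\Big|\sum_{u\in R,\,v\in R'}(x_{uv}-q)\Big| .
\end{equation}
It is at most $1$, and altering $j$ pairs changes it by at most $2j/n^2$. It obeys
the triangle inequalities
$|\cut(x,q)-\cut(x,q')|\le|q-q'|\le\cut(x,q)+\cut(x,q')$. The \emph{counting lemma}
\cite[Lemma 10.23]{Lovasz} says that the homomorphism density of $G_i$ in $x$ is
within $|E_i|\,\cut(x,q)$ of $q^{|E_i|}$.

Under $\nu_q$, each of the $4^n$ sums in \eqref{eq:cut} has mean in $[-n,0]$ and
differences at most $2$. By bounded differences and a union bound,
\begin{equation}\label{eq:ERcut}
\nu_q\big(x:\ \cut(x,q)>\alpha\big)\le e^{-\Omega(n^2)}
\qquad\text{for every fixed }\alpha>0 .
\end{equation}

\subsection{Glauber Dynamics for the ERGM}\label{sec:glauber}

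Let $\sigma(z)=e^z/(1+e^z)$, and for each pair $e$ put
\[
h_e=\partial_eH,\qquad \phi_e=\sigma(h_e),\qquad
s_e=\sum_f\partial_f\partial_eH .
\]
The Glauber kernel $P$ of $\mu$ picks a uniform pair $e$ and moves from $x$ to
$x^{+e}$ with probability $\phi_e(x)$, and to $x^{-e}$ otherwise. The function $s_e$
measures the total influence of $e$ on the other pairs.

Using $x_e^2=x_e$ and $x_{uu}=0$, write $H$ as a multilinear polynomial. Its
coefficients in degree two and higher are nonnegative. Hence
$\partial_f\partial_eH\ge0$, and $h_e$, $\phi_e$ and $s_e$ are increasing functions.
Also, each monomial $g$ satisfies $g(x\vee y)+g(x\wedge y)\ge g(x)+g(y)$, with
equality in degree one. Hence $\mu$ satisfies the lattice condition, and so does
its conditional law given the values of any set of coordinates.

The scalar counterparts of $h_e$ and $\phi_e$ are
\[
\psi(q)=2\sum_{i=0}^K\beta_i|E_i|q^{|E_i|-1},\qquad \phi(q)=\sigma(\psi(q)).
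\]
We have $2L_\beta'(q)=\psi(q)-\log\frac q{1-q}$ and
$2L_\beta''(q)=\psi'(q)-\frac1{q(1-q)}$. The first formula shows that
$M_\beta\subset(0,1)$. The second shows that $L_\beta''$ has finitely many zeros, so
$M_\beta$ is finite. With $U_\beta=\{p\in M_\beta:L_\beta''(p)\neq0\}$, they also give
\begin{equation}\label{eq:fixed}
\phi(p)=p\quad\text{for }p\in M_\beta,\qquad
0\le\phi'(p)=p(1-p)\psi'(p)<1\quad\text{for }p\in U_\beta .
\end{equation}

The next lemma is a direct application of bounded differences, carried out in
Appendix~\ref{app}. We will use it once with $k=1$ and once with $k$ of order $n$.

\begin{lemma}\label{lem:ER}
Fix $q\in(0,1)$ and $\alpha>0$. For any $k\ge1$ disjoint pairs $e_1,\dots,e_k$, each
of the events
\[
\Big|\frac1k\sum_{j=1}^kh_{e_j}-\psi(q)\Big|>\alpha
\qquad\text{and}\qquad
\Big|\frac1k\sum_{j=1}^ks_{e_j}-\psi'(q)\Big|>\alpha
\]
has $\nu_q$-probability at most $e^{-\Omega(kn)}$.
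\end{lemma}

\section{Main Result}

Let $\eta_0$ be the least distance between two distinct points of $M_\beta$, with
$\eta_0=\infty$ if $|M_\beta|=1$. Given $p\in M_\beta$ and $\eta>0$, set
\[
B_\eta=\{x\in\Omega:\cut(x,p)\le\eta\},\qquad \mu_\eta=\mu(\,\cdot\mid B_\eta).
\]
Let $P_\eta$ be the Glauber kernel of $\mu_\eta$. From a state in $B_\eta$, it
proposes a step of $P$ and cancels the step if it would leave $B_\eta$. The measure
$\mu_\eta$ is stationary for $P_\eta$. Outside $B_\eta$ the kernel may be defined in
any way; the convention in \cite{BNN} is to flip the chosen pair.

\begin{theorem}[{\cite[Theorem 3.1]{BNN}}]\label{thm:main}
Let $p\in U_\beta$, $\pi_0=G(n,p)$ and $0<\eta<\eta_0$. There are positive constants
$c$, $C$ and $n_0$, depending only on the model and $\eta$, such that the following
hold for all $n>n_0$.
\begin{enumerate}
\item For every $T$, a $P$-chain $(X_t)$ and a $P_\eta$-chain $(\bar X_t)$, both
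started from $\pi_0$, can be coupled so that
$\Prob(X_t=\bar X_t\text{ for all }t\le T)\ge1-Te^{-cn}$.
\item For every $\delta\ge e^{-cn}$, the kernel $P_\eta$ is
$(\pi_0,\mu_\eta,Cn^2\log(n^2/\delta),\delta)$-mixing.
\item If $M_\beta=\{p\}$, then for every $\delta\ge e^{-cn}$ the kernel $P$ is
$(\pi_0,\mu,Cn^2\log(n^2/\delta),\delta)$-mixing.
\end{enumerate}
\end{theorem}

Section~\ref{sec:trap} presents the two ingredients of the proof,
Lemma~\ref{lem:trap} and Theorem~\ref{thm:key}. Section~\ref{sec:proof} deduces
Theorem~\ref{thm:main} from them, and Section~\ref{sec:root} proves
Theorem~\ref{thm:key}.

\section{Trapping the Glauber Dynamics}\label{sec:trap}

Both ingredients concern the set of good graphs
\[
\Gamma_\eps=\big\{x\in B_{\eta/2}:\ |\phi_e(x)-p|\le\eps
\text{ for every pair }e\big\}.
\]
One step changes the cut distance by at most $2/n^2$, so $P_\eta$ never cancels a
step from $\Gamma_\eps$.

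\subsection{Contraction Between Two Erd\H{o}s--R\'enyi Graphs}\label{sec:choice}

Let $p\in U_\beta$ and $\kappa=(1+\phi'(p))/2<1$. By \eqref{eq:fixed} we can fix
$\eps\in(0,\eta/4]$ so small that the numbers $q_\pm=p\pm\eps$ lie in $(0,1)$ and
satisfy
\begin{equation}\label{eq:eps}
\phi(q_-)>q_-,\qquad \phi(q_+)<q_+,\qquad q_+(1-q_-)\,\psi'(q_+)<\kappa .
\end{equation}

\begin{definition}[Trap]
An interval $J\subseteq\Omega$ is a \emph{trap} if $J\subseteq\Gamma_\eps$ and
\begin{equation}\label{eq:contract}
\sum_e|\phi_e(x)-\phi_e(x')|\le\kappa\,d_H(x,x')\qquad\text{for all }x,x'\in J .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:trap}
Let $Y^-\preceq Y^+$ be random graphs with laws $G(n,q_-)$ and $G(n,q_+)$. Then
$J=[Y^-,Y^+]$ is a trap with probability at least $1-e^{-\Omega(n)}$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:ERcut} with $\alpha=\eta/4$, and Lemma~\ref{lem:ER} with $k=1$ to
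each pair. Since the inequalities \eqref{eq:eps} are strict, with probability
$1-e^{-\Omega(n)}$ we have $Y^\pm\in B_{\eta/2}$ and, for all $e$,
\[
\phi_e(Y^-)\ge q_-,\qquad \phi_e(Y^+)\le q_+,\qquad q_+(1-q_-)\,s_e(Y^+)\le\kappa .
\]
Assume that this holds. Each $\phi_e$ and each sum in \eqref{eq:cut} is increasing
in $x$, so $J\subseteq\Gamma_\eps$.

Any two points of $J$ are joined by a Hamming geodesic inside $J$. It therefore
suffices to check \eqref{eq:contract} for neighbors $x^{-f},x^{+f}\in J$. Between
$h_e(x^{-f})$ and $h_e(x^{+f})$ the function $\sigma$ takes values in $[q_-,q_+]$, so
$\sigma'=\sigma(1-\sigma)\le q_+(1-q_-)$ there. Since $s_f$ is increasing,
\[
\sum_e|\phi_e(x^{+f})-\phi_e(x^{-f})|
\le q_+(1-q_-)\sum_e\partial_f\partial_eH(x)
=q_+(1-q_-)\,s_f(x)\le\kappa .\qedhere
\]
\end{proof}

\subsection{Key Theorem}

The second ingredient says that a sample from the phase is good.

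\begin{theorem}\label{thm:key}
Fix $p\in M_\beta$, $0<\eta<\eta_0$ and any $\eps>0$. Then
$\mu_\eta(\Gamma_\eps)\ge1-e^{-\Omega(n)}$.
\end{theorem}

\section{Proof of Main Result, Theorem~\ref{thm:main}}\label{sec:proof}

Take $\kappa$, $\eps$ and $q_\pm$ as in Section~\ref{sec:choice}. Choose $c_1>0$ so
that the failure probabilities in Lemma~\ref{lem:trap} and Theorem~\ref{thm:key}
are both at most $e^{-c_1n}$.

Couple $Y_0^\pm\sim G(n,q_\pm)$ and $X_0=\bar X_0\sim G(n,p)$ so that
$Y_0^-\preceq X_0\preceq Y_0^+$, and let $W_0\sim\mu_\eta$. Independently of these and
of each other, draw uniform pairs $e_t$ and uniform numbers $\xi_t\in[0,1]$ for
$t\ge1$. At step $t$, every chain sets coordinate $e_t$ to $1$ if $\xi_t$ is at most
its threshold, and to $0$ otherwise. The threshold of $Y^\pm$ is $q_\pm$. The
threshold of $X$, $\bar X$ or $W$ is the value of $\phi_{e_t}$ at its current state.
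The chains $\bar X$ and $W$ cancel steps that would leave $B_\eta$, and outside
$B_\eta$ the chain $\bar X$ follows $P_\eta$ using separate randomness.

Thus $X$ is a $P$-chain, and $\bar X$ and $W$ are $P_\eta$-chains. At all times
$W_t\sim\mu_\eta$, $Y_t^\pm\sim G(n,q_\pm)$ and $Y_t^-\preceq Y_t^+$. Write
$J_t=[Y_t^-,Y_t^+]$. The definition of $\Gamma_\eps$ gives the following property.
\begin{itemize}
\item[$(*)$] If one of $X$, $\bar X$, $W$ is in $\Gamma_\eps$ at time $t-1$, then its
step $t$ is not canceled, and its new value at $e_t$ lies between those of
$Y_t^-$ and $Y_t^+$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:main}, Part 1}

Let $\cT_t$ be the event that $J_0,\dots,J_{t-1}$ are all traps. By
Lemma~\ref{lem:trap}, $\Prob(\cT_t)\ge1-te^{-c_1n}$. Traps are subsets of
$\Gamma_\eps$, so $(*)$ and induction show that
\begin{equation}\label{eq:inside}
X_r=\bar X_r\in J_r\quad\text{for all }r\le t,\qquad\text{on the event }\cT_t .
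\end{equation}
Taking $t=T$ proves Part 1. \qed

\subsection{Proof of Theorem~\ref{thm:main}, Part 2}

Let $m\ge1$ be an integer. For $t\ge m$, let $\cG_t$ be the event that $\cT_t$ holds,
that $W_0,\dots,W_{t-1}\in\Gamma_\eps$, and that every pair occurs among
$e_1,\dots,e_m$. By Theorem~\ref{thm:key} and a union bound,
\[
\Prob(\cG_t^{c})\le2te^{-c_1n}+Ne^{-m/N}.
\]
On $\cG_t$ we have $X_t=\bar X_t\in J_t$ by \eqref{eq:inside}. We also have
$W_t\in J_t$, by applying $(*)$ to the most recent update of each pair.

Put $\Delta_t=d_H(X_t,W_t)$. For $t\ge m$, the event $\cG_{t+1}$ is contained in
$\cG_t$ and is determined by the history $\mathcal H_t$ up to time $t$. On this
event $J_t$ is a trap containing $X_t$ and $W_t$, and the next step of $W$ is not
canceled. So on $\cG_{t+1}$, by \eqref{eq:contract},
\[
\E[\Delta_{t+1}\mid\mathcal H_t]
=\Big(1-\frac1N\Big)\Delta_t+\frac1N\sum_e|\phi_e(X_t)-\phi_e(W_t)|
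\le\Big(1-\frac{1-\kappa}N\Big)\Delta_t .
\]
It follows that
$\E[\Delta_{t+1}\one_{\cG_{t+1}}]\le e^{-(1-\kappa)/N}\,\E[\Delta_t\one_{\cG_t}]$.
Iterating from time $m$ to time $2m$ and using $\Delta_m\le N$, we get
\[
\tv(\pi_0P_\eta^{2m},\mu_\eta)\le\Prob(\bar X_{2m}\ne W_{2m})
\le\E[\Delta_{2m}\one_{\cG_{2m}}]+\Prob(\cG_{2m}^c)
\le n^2e^{-(1-\kappa)m/N}+4me^{-c_1n}.
\]

There is nothing to prove for $\delta>1$, so let $e^{-c_1n/2}\le\delta\le1$ and take
$m=\lceil\frac N{1-\kappa}\log(2n^2/\delta)\rceil$. The first term on the right is at
most $\delta/2$. So is the second, because $m=O(n^3)$. Finally,
$2m\le Cn^2\log(n^2/\delta)$, and the total variation distance to a stationary law
does not increase with time. \qed

\subsection{Proof of Theorem~\ref{thm:main}, Part 3}

Here $\eta_0=\infty$, so Part 2 applies with radius $1$. Since $B_1=\Omega$, we have
$\mu_1=\mu$ and $P_1=P$, which gives Part 3. To obtain common constants, take the
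smallest $c$ and the largest $C$ and $n_0$ over the three parts and the finitely
many $p\in U_\beta$. \qed

\section{The Square-Root Trick and Proof of Theorem~\ref{thm:key}}\label{sec:root}

Throughout this section $p\in M_\beta$. Fix $\rho$ with $\eta<\rho<\eta_0$ and
$\rho\le\eta+1$.

\subsection{Transferring Very Rare Events}

\begin{lemma}\label{lem:transfer}
For every $a>0$ there is $b>0$ such that, for large $n$, every
$A\subseteq B_\rho$ with $\nu_p(A)\le e^{-an^2}$ satisfies
$\mu(A)\le e^{-bn^2}\mu(B_\eta)$.
\end{lemma}

\begin{proof}
Fix $\gamma>0$ and let $x\in B_\gamma$. Taking $R=R'=[n]$ in \eqref{eq:cut} shows that
the number of edges of $x$ is within $\gamma n^2/2$ of $pn^2/2$. Hence
$n^{-2}\log\nu_p(x)=I(p)+O(\gamma)+o(1)$. By the counting lemma and
Theorem~\ref{thm:CD}, also
\[
n^{-2}\log\mu(x)=\sum_i\beta_ip^{|E_i|}-L_\beta(p)+O(\gamma)+o(1)
=I(p)+O(\gamma)+o(1).
\]
The errors are uniform in $x$, and the implied constants depend only on the model.
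So there is $C_0>0$ such that, for each fixed $\gamma>0$ and large $n$,
\begin{equation}\label{eq:density}
e^{-C_0\gamma n^2}\le\frac{\mu(x)}{\nu_p(x)}\le e^{C_0\gamma n^2}
\qquad\text{for all }x\in B_\gamma .
\end{equation}

With $\gamma=a/(2C_0)$ this gives $\mu(A\cap B_\gamma)\le e^{-an^2/2}$. A graph in
$B_\rho\setminus B_\gamma$ has cut distance at least $\min(\gamma,\eta_0-\rho)$ from
every point of $M_\beta$, so $\mu(B_\rho\setminus B_\gamma)\le e^{-\Omega(n^2)}$ by
Theorem~\ref{thm:CD}. Thus $\mu(A)\le e^{-2bn^2}$ for some $b>0$ that does not depend
on $A$. Now use \eqref{eq:density} with $\gamma'=\min(\eta,b/(2C_0))$. Together with
\eqref{eq:ERcut}, it gives
$\mu(B_\eta)\ge e^{-bn^2/2}\nu_p(B_{\gamma'})\ge e^{-bn^2}$.
\end{proof}

By \eqref{eq:ERcut}, the lemma applies to $A=B_\rho\setminus B_{\eta/2}$. Therefore
\begin{equation}\label{eq:annulus}
\mu_\eta(B_{\eta/2})\ge1-e^{-\Omega(n^2)}
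\qquad\text{and}\qquad \mu(B_\rho)\le2\mu(B_\eta).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:key}}

The function $\sigma$ is $1$-Lipschitz and $\sigma(\psi(p))=p$. By
\eqref{eq:annulus} and a union bound over pairs, it is enough to show that
\begin{equation}\label{eq:goal}
\mu_\eta\big(|h_e-\psi(p)|>\eps\big)\le e^{-\Omega(n)}
\qquad\text{uniformly in }e .
\end{equation}

Let $k=\lfloor(\rho-\eta)n/4\rfloor$. Extend $e=e_1$ to a family of disjoint pairs
$e_1,\dots,e_k$, and let $S$ be the set of their $2k$ endpoints. Let $\cF$ be the
$\sigma$-field generated by the coordinates $x_{uv}$ with $u,v\notin S$. Let
$D\in\cF$ be the set of graphs that agree on these coordinates with some member of
$B_\eta$. At most $2kn$ pairs meet $S$, and altering them changes the cut distance
by at most $4k/n\le\rho-\eta$. Hence
\[
B_\eta\subseteq D\subseteq B_\rho .
\]

Consider the increasing events $A_j=\{h_{e_j}>\psi(p)+\eps\}$ and their
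intersection $A=\bigcap_{j=1}^kA_j$. Lemma~\ref{lem:ER} gives
$\nu_p(A)\le e^{-\Omega(kn)}=e^{-\Omega(n^2)}$. By Lemma~\ref{lem:transfer} applied
to $A\cap D$, there is $b>0$ with
\[
\mu(A\mid D)\le\frac{\mu(A\cap D)}{\mu(B_\eta)}\le e^{-bn^2}.
\]

A permutation of the vertices in $S$ preserves $H$ and fixes every coordinate that
generates $\cF$. Since such a permutation can exchange $e_1$ and $e_j$, we have
$\mu(A_j\mid\cF)=\mu(A_1\mid\cF)$ for all $j$. The conditional law
$\mu(\,\cdot\mid\cF)$ satisfies the lattice condition (Section~\ref{sec:glauber}),
so the FKG inequality gives
\[
\mu(A_1\mid\cF)^k\le\mu(A\mid\cF).
\]
Average this over $D\in\cF$ and use Jensen's inequality:
\[
\mu(A_1\mid D)^k\le\E_\mu\big[\mu(A_1\mid\cF)^k\,\big|\,D\big]
\le\mu(A\mid D)\le e^{-bn^2}.
\]
As $k\le n$, it follows that $\mu(A_1\mid D)\le e^{-bn}$. By \eqref{eq:annulus},
\[
\mu_\eta(A_1)\le\frac{\mu(D)}{\mu(B_\eta)}\,\mu(A_1\mid D)\le2e^{-bn}.
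\]
The same argument applies to the decreasing events
$\{h_{e_j}<\psi(p)-\eps\}$. This proves \eqref{eq:goal}. \qed

\appendix

\section{Proof of Lemma~\ref{lem:ER}}\label{app}

\paragraph{Means}
On multilinear polynomials, $\partial_e$ is the usual partial derivative, and the
$\nu_q$-mean is the value at $q\one=(q,\dots,q)$. At this point the product in
\eqref{eq:model}, made multilinear, equals $q^{|E_i|}$ when $\theta$ is injective.
For each of the $O(n^{|V_i|-1})$ other maps it equals $0$ or $q^j$ with
$j\le|E_i|$. So $n^{-2}H(q\one)-\sum_i\beta_iq^{|E_i|}$ is a polynomial in $q$ of
bounded degree with coefficients $O(1/n)$. By the chain rule and the symmetry
among pairs,
\[
\E_{\nu_q}h_e=\frac1N\frac{d}{dq}H(q\one)=\psi(q)+O(1/n),\qquad
\E_{\nu_q}s_e=\frac1N\frac{d^2}{dq^2}H(q\one)=\psi'(q)+O(1/n).
\]

\paragraph{Differences}
A map $\theta$ contributes to $\partial_{f_1}\cdots\partial_{f_j}H$ only if its image
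contains $f_1\cup\dots\cup f_j$. If this union has $v$ vertices, there are
$O(n^{|V_i|-v})$ such maps, so the derivative is $O(n^{2-v})$ on $\Omega$. Given $e$
and $f$, there are $O(n^l)$ pairs $f'$ with exactly $l\in\{0,1,2\}$ endpoints outside
$e\cup f$. Therefore
\[
\partial_fh_e=\partial_f\partial_eH=O(n^{2-|e\cup f|}),\qquad
\partial_fs_e=\sum_{f'}\partial_{f'}\partial_f\partial_eH=O(n^{2-|e\cup f|}).
\]
Both vanish when $f=e$. So both are $O(1/n)$ if $f$ meets $e$, and $O(1/n^2)$
otherwise.

\paragraph{Concentration}
Let $g$ be either of the two averages in the lemma. A pair $f$ meets at most two of
$e_1,\dots,e_k$, and $k\le n$. Hence $\partial_fg=O(1/(kn))$ for the at most $2kn$
pairs $f$ that meet some $e_j$, and $\partial_fg=O(1/n^2)$ for all other pairs. The
squares of these bounds sum to $O(1/(kn))$. For large $n$ the mean of $g$ is within
$\alpha/2$ of $\psi(q)$ or $\psi'(q)$, respectively. The bounded differences
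inequality with $r=\alpha/2$ now gives the lemma. \qed

\end{document}
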